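# Excision in Hopf cyclic homology without H-unitality or finiteness hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero, we prove that periodic Hopf cyclic homology satisfies excision for every equivariantly split extension, with arbitrary stable anti-Yetter–Drinfeld coefficients. This proves two conjectures of Kaygun and Khalkhali in that characteristic. We deduce it from the relation $n!\,S^n=0$ on the groups obstructing excision, which holds in every characteristic. We also remove the finite projective dimension hypothesis from the Kaygun–Khalkhali excision theorem and prove a converse. Counterexamples show that periodic excision fails in positive characteristic and for general non-split extensions.

## 1. Introduction

Let $B$ be a Hopf algebra with bijective antipode over a field $k$, and let $X$ be a stable anti-Yetter–Drinfeld (SAYD) module. Algebras and coalgebras need not be (co)unital. An algebra $I$ is *H-unital* if its bar complex
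$$\operatorname{Bar}(I)=(\cdots\to I^{\otimes 3}\xrightarrow{b'} I^{\otimes 2}\xrightarrow{b'} I\to 0)$$
is acyclic. H-counital coalgebras are defined dually.

### Previously known results

Kaygun and Khalkhali [KK] extended Wodzicki's excision theorem [W] to Hopf cyclic homology. Their main theorem [KK, Theorem 4.11] gives excision for an extension $0\to K\to C\to D\to 0$ of $B$-module coalgebras under all of the following hypotheses:

- $C$ is counital, and $K$ and $D$ are H-counital;
- $C$ and $D$ are projective $B$-modules;
- $X$ has finite projective dimension.

Their Theorem 7.7 treats extensions $0\to I\to A\to Q\to0$ of comodule algebras with $A$ unital, $I$ H-unital, and $I,A$ co-projective. They conjectured that in the periodic theory the (co-)projectivity assumptions on the extension suffice [KK, Remark 4.13, Conjectures 4.14 and 7.10]. I know of no later improvement of these theorems and no solution of the conjectures.

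The closest results concern other theories.

- Cuntz and Quillen [CQ] proved periodic excision for ordinary algebras in characteristic zero. Other proofs are in [P, M1, DK, LT]. Puschnigg [P] and Meyer [M1] showed that the boundary map sends classes of dimension $n$ to classes of dimension at most $3n+3$.
- Cortiñas and Valqui [CV] treated linearly split extensions in $\mathbb Q$-linear symmetric monoidal categories.
- Meyer [M2] proved Wodzicki's theorem for pure extensions in exact symmetric monoidal categories. He left the Cuntz–Quillen theorem for such extensions open [M2, §7].
- Voigt [V] proved excision for his equivariant periodic theory of module algebras over bornological quantum groups.

These results do not cover the conjectures: for a general Hopf algebra there is no Haar functional, and the categories of modules and comodules have no symmetry.

### New results

We treat four Hopf cyclic theories together: those of module algebras, module coalgebras, comodule algebras and comodule coalgebras. Their (co)cyclic objects, denoted $Z(-)$, are recalled in §6. Extensions are written
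$$0\to I\to A\to Q\to 0\quad\text{(algebras)},\qquad 0\to K\to C\to D\to 0\quad\text{(coalgebras)}.$$

In the two comodule theories, *flat* means injective as a comodule, and *flat dimension* means injective dimension. Call an extension **admissible** if at least one of the following holds:

- it splits as a sequence of $B$-(co)modules;
- it is a pure exact sequence of $B$-modules;
- $X$ is flat.

The extensions in the excision theorems and conjectures of [KK] all split as sequences of (co)modules. For an admissible extension put
$$L=\ker\big(Z(A)\to Z(Q)\big)/Z(I),\qquad\text{respectively}\qquad L=\ker\big(Z(C)\to Z(D)\big)/Z(K).$$
*Excision* in $HH$, $HC$ or $HP$ means that the corresponding (co)homology of $L$ vanishes. It yields the natural long exact sequence, which for $HP$ has six terms. We write $S$ for Connes' periodicity operator.

**Theorem 1.** *For every admissible extension and every $n\ge0$, the map*
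$$n!\,S^n:HC_{3n}(L)\to HC_n(L)$$
*is zero. For coalgebras, the same holds for $n!\,S^n:HC^n(L)\to HC^{3n}(L)$. If $\operatorname{char}k=0$, every admissible extension satisfies excision in $HP$.*

In characteristic zero it follows that $S^{n+1}$ of any class in $HC^n(I)$ lifts to a relative class of degree $3n+2$. Thus the Puschnigg–Meyer estimate holds for every $B$ and $X$.

**Theorem 2.** *Let $k$ have any characteristic. Consider an admissible extension with $I$ H-unital (respectively $D$ H-counital). Excision holds in $HH$, $HC$ and $HP$ under any one of the following conditions:*

*(a) $Q$ (respectively $K$) is flat;*

*(b) $I$ (respectively $D$) is flat and $X$ has finite flat dimension;*

*(c) $X$ is flat.*

*Conversely, let $X\ne0$ and fix any $I$ (respectively $D$). If excision in $HC$ holds for all split extensions satisfying (a), then $I$ is H-unital (respectively $D$ is H-counital).*

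Part (a) gives the main theorem of [KK] with no condition on $X$ and no counitality condition on $C$ or $K$. Part (b) shows that one may instead drop the projectivity of $C$.

**Theorem 3.**

*(a) Let $\operatorname{char}k=p>0$ and $B=X=k$. There is a split extension of finite-dimensional algebras with no six-term exact sequence in $HP$. For this extension, $S^m:HC_{p+2m}(L)\to HC_p(L)$ is nonzero for every $m$.*

*(b) Let $\operatorname{char}k=0$, $B=k[x]$ with $x$ primitive, and $X=k$. There is a non-admissible extension of finite-dimensional comodule algebras with no six-term exact sequence in $HP$.*

*The linear duals give the corresponding counterexamples for module coalgebras.*

The conjectured excision without H-(co)unitality is therefore true in characteristic zero and false in every positive characteristic. Conjecture 4.14 as printed retains H-counitality, although the preceding remark proposes dropping it. The printed version holds in every characteristic, by Theorem 2(a).

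In characteristic $p$, Theorem 1 gives $S^n=0$ on $HC_{3n}(L)$ for $n<p$. Theorem 3(a) shows that this fails at $n=p$.

Our method also answers Meyer's question when countable products are exact, as they are for Fréchet spaces. Write $CP$ for the periodic cyclic complex.

**Theorem 4.** *Let $\mathcal C$ be an idempotent complete $\mathbb Q$-linear exact category with exact countable products and a biadditive symmetric monoidal structure. Let $I\to A\to Q$ be a pure algebra extension, meaning that it remains a conflation after tensoring with any object. Then*
$$\operatorname{cone}\big(CP(I)\to CP(A)\big)\longrightarrow CP(Q)$$
*is a quasi-isomorphism.*

### Method and credits

The proofs use no earlier excision theorem. We resolve the extension by tensor algebras and filter $L$ by powers of the ideal. On the $q$-th graded piece, $qS=0$. The $q$-th filtration stage has no cyclic homology below degree $q$, because a join of $q$ nonempty finite sets is a wedge of $(q-1)$-spheres.

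Free resolutions and adic filtrations are used in [G, CQ]. Lemma 3.2 is a version of the "almost free cyclic object" argument of Dundas and Kittang [DK], and Lemma 3.1 is a two-term version of their reduction to split extensions. The filtration in §5 is of the kind used in [W]. The language of traces comes from [Ka, HKS].

## 2. Traces and extensions

### Precyclic complexes

A *precyclic complex* $Z$ consists of non-negatively graded chain complexes $Z_n$ of abelian groups, with chain maps $d_0,\dots,d_n:Z_n\to Z_{n-1}$ and $t:Z_n\to Z_n$. These satisfy the identities of a cyclic object that do not involve degeneracies.

Let $CC(Z)$ be the total complex of the usual cyclic bicomplex, with columns $b,-b',b,\dots$ and with the internal differential included. Its homology is $HC_*(Z)$. The first two columns compute $HH_*(Z)$, and $S$ is the quotient map by these columns. The product totalization $CP(Z)$ of the periodic bicomplex computes $HP_*(Z)$.

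We use the following standard facts [L, Chapters 2 and 5].

1. Short exact sequences give long exact sequences compatible with $S$. Levelwise quasi-isomorphisms induce isomorphisms on $HH$, $HC$ and $HP$.
2. There are exact sequences
$$\cdots\to HH_n\to HC_n\xrightarrow{S}HC_{n-2}\to HH_{n-1}\to\cdots,$$
$$0\to{\lim_m}^1HC_{n+1+2m}\to HP_n\to\lim_m HC_{n+2m}\to0.$$
3. Suppose each $Z_n$, as a $\mathbb Z/(n+1)$-module, is induced from the trivial group. Then the projection from $CC(Z)$ to Connes' complex $C^\lambda(Z)$, with terms $Z_n/(1-(-1)^nt)$, is a quasi-isomorphism.

### Traces

Let $\mathcal M$ be an additive monoidal category with biadditive tensor product. We suppress associators. A *trace* is an additive functor $F:\mathcal M\to\mathrm{Ab}$ with natural maps $\tau_{M,N}:F(M\otimes N)\to F(N\otimes M)$ such that
$$\tau_{M,\mathbf 1}=\tau_{\mathbf 1,M}=\mathrm{id},\qquad \tau_{P,M\otimes N}\,\tau_{N,P\otimes M}\,\tau_{M,N\otimes P}=\mathrm{id}.\tag{2.1}$$
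Thus tensor factors inside $F$ can be rotated cyclically, and rotations compose as expected.

Complexes and dg algebras in $\mathcal M$ are non-negatively graded. We apply $F$ to them degreewise and give $\tau$ the Koszul sign. A dg algebra $A$ then has a precyclic complex
$$Z_n(A)=F(A^{\otimes n+1}),\qquad t=\tau_{A^{\otimes n},A}.$$
For $i<n$, the face $d_i$ multiplies slots $i$ and $i+1$. The last face is $d_n=d_0t$.

### Extensions

An *extension* $E$ is a pair of algebra maps $I\xrightarrow{i}A\xrightarrow{\pi}Q$ with $i$ a kernel of $\pi$ in $\mathcal M$. A *word* is a possibly empty tensor product of copies of $I,A,Q$. Call $E$ **$F$-exact** if
$$0\to F(W\otimes I)\to F(W\otimes A)\to F(W\otimes Q)\to0$$
is exact for every word $W$.

A **split dg extension** is an extension of dg algebras with $A=I\oplus Q$ as graded objects. The splitting need not respect products or differentials.

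In either case $Z(I)\to Z(A)$ is injective and $Z(A)\to Z(Q)$ is surjective, as one sees by changing one tensor factor at a time. Put
$$L(E)=\ker\big(Z(A)\to Z(Q)\big)/Z(I).$$
For a split dg extension, the graded group $L_n(E)$ is the sum of the groups $F(M_0\otimes\dots\otimes M_n)$ in which each $M_j\in\{I,Q\}$ and both choices occur.

Theorems 1 and 2 will follow from two general statements.

**Theorem 2.1.** *Let $E$ be an $F$-exact extension or a split dg extension. Then $n!\,S^n:HC_{3n}(L(E))\to HC_n(L(E))$ is zero for all $n\ge0$. If $F$ takes values in $\mathbb Q$-vector spaces, then $HP_*(L(E))=0$.*

**Theorem 2.2.** *Let $E$ be $F$-exact. If $F(Q\otimes\operatorname{Bar}(I)\otimes W)$ is acyclic for every word $W$, then $HH$, $HC$ and $HP$ of $L(E)$ vanish.*

*If $E$ is the extension $I\to I\times Q\to Q$ and $Q$ has zero multiplication, then the homology of $F(Q\otimes\operatorname{Bar}(I))$ is a direct summand of $HC_*(L(E))$.*

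## 3. Three lemmas

### Reduction to split dg extensions

**Lemma 3.1.** *Let $E$ be $F$-exact. There is a split dg extension $E'=(I\to A'\to Q')$ and a map $E'\to E$, equal to the identity on $I$, with the following property. For every complex $W$ whose terms are finite sums of words, the maps*
$$F(W\otimes A')\to F(W\otimes A),\qquad F(W\otimes Q')\to F(W\otimes Q)$$
*are quasi-isomorphisms. Consequently $L(E')\to L(E)$ is a levelwise quasi-isomorphism.*

*Proof.* Since $i$ is a kernel of $\pi$, the product of $A$ makes $I$ an $A$-bimodule. Let $Q'$ be the complex $I\xrightarrow{i}A$ in degrees $1$ and $0$. The product of $A$ and this bimodule structure make $Q'$ a dg algebra, and $\pi$ gives a dg algebra map $Q'\to Q$.

Put $A'=Q'\times_QA$. Explicitly, $A'_1=I$ and $A'_0=A\times_QA\cong A\oplus I$. The projection $A'\to Q'$ has kernel $I$ in degree zero. It is an isomorphism in degree one and is split by the diagonal in degree zero. This defines $E'$, and the other projection gives $E'\to E$.

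As a complex, $A'$ is the sum of the diagonal copy of $A$ and the contractible complex $I\xrightarrow{\mathrm{id}}I$. This gives the first quasi-isomorphism. For the second, $F(W\otimes Q')$ is the cone of the injection $F(W\otimes I)\to F(W\otimes A)$, whose cokernel is $F(W\otimes Q)$.

Rotating and replacing one factor at a time shows that $Z(A')\to Z(A)$ and $Z(Q')\to Z(Q)$ are levelwise quasi-isomorphisms. The five lemma gives the last assertion. ∎

### Marking a unit of weight

Suppose a split dg extension has an additional grading by non-negative *weights*, respected by all its structure. For $q\geq1$, let $L^{(q)}$ be the summand of $L$ of total weight $q$.

Put $\widetilde L_n=L_n^{(q)}\otimes\mathbb Z[\mathbb Z/q]$. For a chain $z$ whose slots have weights $e_0,\dots,e_n$, define
$$d_i(z\otimes[j])=d_iz\otimes[j]\quad(i<n),\qquad t(z\otimes[j])=tz\otimes[j+e_n],\qquad d_n=d_0t.$$
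The internal differential acts on $z$ alone.

For $1\le j\le q$, regard $z\otimes[j]$ as $z$ with its $j$-th unit of weight, counted from the left, marked. The formulas say that every operator carries the mark along. The precyclic identities hold because weights add under multiplication and $\sum e_i=q$.

Let $Y_n^{(q)}\subset\widetilde L_n$ be the part where the mark lies in slot zero, that is, where $1\le j\le e_0$. It is preserved by all faces, including the last. Write $Y^{(q)}$ for the total complex formed with $b=\sum(-1)^id_i$ and the internal differential.

**Lemma 3.2.** *We have $qS=0$ on $HC_*(L^{(q)})$. There is a first-quadrant spectral sequence*
$$E^2_{r,s}=H_r\big(\mathbb Z/q;\,H_s(Y^{(q)})\big)\ \Longrightarrow\ HC_{r+s}(L^{(q)}).$$

*Proof.* Sorting by the slot containing the mark gives
$$\widetilde L_n=\bigoplus_{i=0}^nt^iY_n^{(q)}.$$
Hence $CC(\widetilde L)\to C^\lambda(\widetilde L)$ is a quasi-isomorphism, and the composite
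$$Y^{(q)}\to CC(\widetilde L)\to C^\lambda(\widetilde L)$$
is an isomorphism. Here the first map is the inclusion into column zero. It follows that $H_*(Y^{(q)})\cong HC_*(\widetilde L)$. Since $S$ kills column zero, $S=0$ on $HC_*(\widetilde L)$.

The precyclic maps $z\mapsto\sum_jz\otimes[j]$ and $z\otimes[j]\mapsto z$ factor multiplication by $q$ on $L^{(q)}$ through $\widetilde L$. Therefore $qS=0$.

Translation of $[j]$ is an action of $\mathbb Z/q$ on $\widetilde L$. The terms of $CC(\widetilde L)$ are induced modules for this action, and its complex of coinvariants is $CC(L^{(q)})$. The asserted spectral sequence is the hyperhomology spectral sequence. ∎

### Tensor algebras

Tensor algebras require countable direct sums. We may adjoin these formally to $\mathcal M$. The new objects are countable families, with
$$\operatorname{Hom}\big((M_i),(N_j)\big)=\prod_i\bigoplus_j\operatorname{Hom}(M_i,N_j).$$
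Extend $\otimes$, $F$ and $\tau$ so that they preserve these sums. This does not change $L(E)$ for a split dg extension $E$. We make this enlargement here and in §4.

Write $T(G)=\bigoplus_{m\ge1}G^{\otimes m}$. For graded objects $U,V$, consider the extension
$$J\to T(U\oplus V)\to T(V)$$
with zero differentials. Give $U$ weight one and $V$ weight zero, so that $J$ is the part of positive weight.

**Lemma 3.3.** *For this extension,*
$$H_s(Y^{(q)})\cong\bigoplus_{m_1,\dots,m_q\ge1}F\big(U\otimes V^{\otimes m_1}\otimes\cdots\otimes U\otimes V^{\otimes m_q}\big)_{s-q}^{\ \oplus\, m_1\cdots m_q}.$$
*In particular, $HC_s(L^{(q)})=0$ for $s<q$.*

*Proof.* First consider the marked chains of $T(U\oplus V)$ with the mark in slot zero, before dividing by the chains of $J$. A summand in simplicial degree $n$ is indexed by nonempty strings $a_0,\dots,a_n$ in the letters $U,V$, with $q$ letters $U$ in total and one $U$ in $a_0$ marked.

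Write $a_0=a'\,U\,a''$, displaying the marked letter. Rotate $a'$ to the end. This identifies the summand with $F(w)$, where
$$w=U\,a''\,a_1\cdots a_n\,a'=UV^{m_1}\,UV^{m_2}\cdots UV^{m_q},\qquad m_i\ge0.$$
Let $\ell$ be the length of $w$. Let $c_0$ be the position in $w$ of the last letter of $Ua''$. For $i\geq1$, let $c_i$ be the position of the last letter of $a_i$. For fixed $w$, this gives a bijection between the summands and the nonempty subsets
$$\{c_0<\dots<c_n\}\subset\{1,\dots,\ell\}.$$

For $i<n$, the face $d_i$ deletes $c_i$. The last face replaces $a'$ by $a_na'$, so it deletes $c_n$. By (2.1), every face acts as the identity on the coefficient $F(w)$. Thus the summands belonging to $w$ form the complex $F(w)\otimes C_*(\Delta)$, where $\Delta$ is the full simplex on $\{1,\dots,\ell\}$.

Partition $\{1,\dots,\ell\}$ into the $q$ intervals $G_1,\dots,G_q$ occupied by the strings $UV^{m_i}$. A summand belongs to the chains of $J$ exactly when every $a_i$ contains a $U$. This is automatic for $a_0$. For $i\ge1$, it holds exactly when $c_{i-1}$ and $c_i$ lie in different intervals.

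The chains of $J$ therefore correspond to the subcomplex $\Sigma\subset\Delta$ of subsets meeting each $G_i$ at most once. Hence
$$Y^{(q)}\cong\bigoplus_wF(w)\otimes C_*(\Delta,\Sigma).$$

The complex $\Sigma$ is the join of the discrete sets $G_i$. Its augmented chain complex, shifted up by one, is the tensor product of the $q$ two-term complexes $\mathbb Z^{m_i+1}\xrightarrow{\text{sum}}\mathbb Z$. Its reduced homology is therefore free of rank $m_1\cdots m_q$ and concentrated in degree $q-1$.

Since $\Delta$ is contractible, the finite free complex $C_*(\Delta,\Sigma)$ is homotopy equivalent to $\mathbb Z^{m_1\cdots m_q}$ in degree $q$. This proves the formula. The last assertion follows from Lemma 3.2. ∎

## 4. Proof of Theorem 2.1

By Lemma 3.1 we may assume that $E$ is a split dg extension.

**Step 1: resolution by tensor algebras.** We use the cobar–bar resolution in the following form. Let $\mathsf E$ be the contractible complex of abelian groups with basis $\gamma$ in degree zero and $\eta$ in degree one, with $\partial\eta=\gamma$. As a graded object, put
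$$R(A)=\bigoplus_{m\ge1}A\otimes(\mathsf E\otimes A)^{\otimes(m-1)}.$$
The product concatenates two strings and inserts $\gamma$ between them. The differential is the sum, with Koszul signs, of:

- the differentials of the factors $A$;
- the maps replacing one $\eta$ by $\gamma$;
- the negatives of the maps deleting one $\eta$ and multiplying its two neighbours.

Associativity and the Leibniz rule show that $R(A)$ is a dg algebra. There is a natural dg algebra map $R(A)\to A$. It multiplies the factors if all separators are $\gamma$, and is zero otherwise. The summand $m=1$ gives a section as a map of complexes.

The map $R(A)\to R(Q)$ is degreewise split surjective. Let $J$ be its kernel. We obtain a map from the split dg extension $J\to R(A)\to R(Q)$ to $E$.

Filter these three complexes increasingly by $m$. The graded pieces are
$$\ker(A^{\otimes m}\to Q^{\otimes m})\otimes\mathsf E^{\otimes(m-1)},\qquad A^{\otimes m}\otimes\mathsf E^{\otimes(m-1)},\qquad Q^{\otimes m}\otimes\mathsf E^{\otimes(m-1)}.$$
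They are $I,A,Q$ for $m=1$ and are contractible for $m\geq2$. The filtrations are exhaustive and degreewise split. So the maps $J\to I$, $R(A)\to A$ and $R(Q)\to Q$ become quasi-isomorphisms under $F(W\otimes-)$, for every complex $W$.

As in Lemma 3.1, the induced map on $L$ is a levelwise quasi-isomorphism. From now on, $L$ refers to the extension $J\to R(A)\to R(Q)$.

**Step 2: the adic filtration.** As a graded algebra, $R(A)$ is the tensor algebra on the sum of the strings all of whose separators are $\eta$. Using $A=I\oplus Q$, write this generating object as $U\oplus V$. Here $V$ consists of the strings involving only $Q$, and $U$ consists of the remaining strings.

Apart from differentials, our extension is now that of Lemma 3.3. The differential sends $U$ into $J$, because $J$ is a subcomplex. By the Leibniz rule, it never decreases weight. The parts of total weight at least $q$ therefore form precyclic subcomplexes
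$$L=\mathcal F^1\supset\mathcal F^2\supset\cdots.$$

The quotient $\mathcal F^q/\mathcal F^{q+1}$ is the complex $L^{(q)}$ of the weight-graded dg extension obtained by keeping only the weight-preserving part of the differential. Lemma 3.2 gives
$$qS=0\quad\text{on }HC_*(\mathcal F^q/\mathcal F^{q+1}).\tag{4.1}$$

Next filter $CC(\mathcal F^q)$ by internal degree. This filtration is finite in each total degree. Its associated graded is $\bigoplus_{r\ge q}CC(L^{(r)})$ for the extension with *zero* differentials. Lemma 3.3 gives
$$HC_n(\mathcal F^q)=0\quad\text{for }n<q.\tag{4.2}$$

**Step 3: conclusion.** By (4.1) and the long exact sequence, $qS$ maps $HC_s(\mathcal F^q)$ into the image of $HC_{s-2}(\mathcal F^{q+1})$. Apply this successively for $q=1,\dots,n$. It shows that $n!\,S^n$ maps $HC_{3n}(L)$ into the image of $HC_n(\mathcal F^{n+1})$. That group is zero by (4.2).

If $F$ takes values in $\mathbb Q$-vector spaces, we can divide by $n!$. Every term of the tower $(HC_{n+2m}(L))_m$ then receives the zero map from a later term. Both $\lim$ and $\lim^1$ vanish, so $HP_*(L)=0$. ∎

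## 5. Proof of Theorem 2.2

For a dg algebra $P$, let $P^\circ$ denote the same complex with zero multiplication. First consider
$$E^\circ=(I\to I\times Q^\circ\to Q^\circ).$$
Give $I$ weight zero and $Q^\circ$ weight one.

The complex $Y^{(q)}$ consists of the chains with $Q$ in slot zero, with $q$ factors $Q$ in total, and with at least one factor $I$. The only nonzero faces multiply two adjacent factors $I$. Up to shifts, $Y^{(q)}$ is therefore the direct sum of the complexes
$$F(Q\otimes P_1\otimes Q\otimes P_2\otimes\cdots\otimes Q\otimes P_q),\tag{5.1}$$
where each $P_i$ is $\mathbf 1$ or $\operatorname{Bar}(I)$ and not all are $\mathbf 1$.

For $q=1$, Lemma 3.2 identifies $HC_*(L^{(1)})$ with the homology of $F(Q\otimes\operatorname{Bar}(I))$. This proves the second assertion.

Now assume the acyclicity hypothesis. After a rotation, each complex (5.1) has the form $F(Q\otimes\operatorname{Bar}(I)\otimes W)$, where $W$ is a non-negatively graded complex of finite sums of words. Filtering by the degree in $W$ shows that it is acyclic. Lemma 3.2 gives $HC_*(L(E^\circ))=0$.

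Finally take $E'$ from Lemma 3.1, and filter $L(E')$ increasingly by the number of factors $Q'$. The internal differential does not increase this number, since $I$ is a subcomplex. Every multiplication involving a factor $Q'$ strictly decreases it, since $I$ is an ideal. The associated graded is thus
$$L\big(I\to I\times Q'^\circ\to Q'^\circ\big).$$
By the quasi-isomorphisms for $Q'$ in Lemma 3.1, this maps to $L(E^\circ)$ by a levelwise quasi-isomorphism.

The filtration is finite in each degree, so $HC_*(L(E))\cong HC_*(L(E'))=0$. The exact sequences in §2 give the vanishing of $HH$ and $HP$. ∎

## 6. Hopf cyclic theories

Write $\sigma$ for the antipode. We use Sweedler notation without parentheses. As in [KK], $X$ is a left module and a left comodule satisfying
$$(bx)_{-1}\otimes(bx)_0=b_1x_{-1}\sigma^{-1}(b_3)\otimes b_2x_0,\qquad x_{-1}x_0=x.$$
The following two traces underlie the constructions of [HKRS]. We verify them to fix conventions.

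### The trace on modules

For a left $B$-module $M$, put $F_X(M)=k\otimes_B(M\otimes X)$, with the diagonal action. Define
$$\tau_{M,N}[m\otimes n\otimes x]=[n\otimes x_{-1}m\otimes x_0].$$
This is well defined, because the image of $b\cdot(m\otimes n\otimes x)$ is
$$[b_2n\otimes b_3x_{-1}\sigma^{-1}(b_5)b_1m\otimes b_4x_0]
=[n\otimes x_{-1}\sigma^{-1}(b_2)b_1m\otimes x_0]
=\varepsilon(b)[n\otimes x_{-1}m\otimes x_0].$$
Coassociativity gives $\tau_{N,P\otimes M}\tau_{M,N\otimes P}=\tau_{M\otimes N,P}$, and clearly $\tau_{k,N}=\mathrm{id}$.

We have $[bm\otimes x]=[m\otimes\sigma(b)x]$. Stability gives $\sigma(x_{-1})x_0=\sigma(x_{-2})x_{-1}x_0=x$. Hence $\tau_{M,k}=\mathrm{id}$. These identities imply (2.1).

### The trace on comodules

For a right $B$-comodule $M$, put $F_X(M)=M\,\square_B\,X$. Suppressing sums, define
$$\tau_{M,N}(m\otimes n\otimes x)=n_0\otimes m\otimes n_1x.$$
Apply the coaction of $X$ to the right side and use the cotensor condition on $m\otimes n\otimes x$. The result is
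$$n_0\otimes m_0\otimes n_1m_1n_4\sigma^{-1}(n_3)\otimes n_2x=n_0\otimes m_0\otimes n_1m_1\otimes n_2x.$$
So $\tau_{M,N}$ takes values in $F_X(N\otimes M)$.

Directly from the formula, $\tau_{P\otimes M,N}\tau_{M\otimes N,P}=\tau_{M,N\otimes P}$ and $\tau_{M,k}=\mathrm{id}$. The cotensor condition and stability give $\tau_{k,N}=\mathrm{id}$. Again (2.1) follows.

### Algebras and coalgebras

For an algebra $A$ in either category, $Z_n(A)=F_X(A^{\otimes n+1})$ is the precyclic object of §2.

For a coalgebra $C$, put $Z^n(C)=F_X(C^{\otimes n+1})$. The cofaces come from comultiplication, and the cyclic operator is $\tau_{C,C^{\otimes n}}$. As usual, periodic cohomology uses the direct sum totalization. For module coalgebras and comodule algebras, these are the complexes used in [KK].

A coalgebra is an algebra in the opposite category. On that category, $F_X^\vee=\operatorname{Hom}_k(F_X(-),k)$ is a trace, with rotations $(\tau_{N,M})^*$. A coalgebra extension $K\to C\to D$ becomes an algebra extension with
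$$I=D,\qquad A=C,\qquad Q=K.$$
Its complexes $Z$, $L$, $CC$ and $CP$ are the linear duals of the coalgebra complexes. Linear duality is exact and faithful, so Theorems 2.1 and 2.2 apply to coalgebras as well.

### Proof of Theorem 1

By Theorem 2.1, it suffices to show that $F_X(W\otimes-)$ preserves the exactness of an admissible extension, for every $W$.

For a split extension this follows from additivity. For modules, there are natural identifications
$$k\otimes_B(M\otimes N)\cong M^{\mathrm r}\otimes_BN\cong N^{\mathrm r}\otimes_BM,$$
with right actions $m\cdot b=\sigma^{-1}(b)m$ and $n\cdot b=\sigma(b)n$. Hence $F_X(W\otimes-)\cong(W\otimes X)^{\mathrm r}\otimes_B-$ preserves pure exact sequences. The first identification also shows that $F_X$ is exact when $X$ is flat. For comodules, $-\,\square_B\,X$ is exact when $X$ is injective. ∎

### Proof of Theorem 2

Let $M_{\rm tr}$ be $M$ with the trivial (co)action. There are isomorphisms, natural in $M$,
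$$B\otimes M\cong B\otimes M_{\rm tr},\qquad M\otimes B\cong M_{\rm tr}\otimes B.$$
For modules, they are given from right to left by $b\otimes m\mapsto b_1\otimes b_2m$ and $m\otimes b\mapsto b_1m\otimes b_2$. For comodules, they are given from left to right by $b\otimes m\mapsto bm_1\otimes m_0$ and $m\otimes b\mapsto m_0\otimes m_1b$. The inverses use $\sigma$ or $\sigma^{-1}$.

The functor $F_Y$ is defined for any left (co)module $Y$, and $F_Y(B)\cong Y$. Consequently
$$F_Y(B\otimes M)\cong M\otimes Y,\tag{6.1}$$
naturally in $M$ and $Y$.

Flat modules are filtered colimits of free modules. Injective comodules are summands of sums of copies of $B$. Hence, for every flat $P$:

- $P\otimes M$ and $M\otimes P$ are flat for all $M$;
- $F_Y(P\otimes M)$ is exact in each of $M$ and $Y$.

Let $I$ be H-unital and let $W$ be a word. The complex $\operatorname{Bar}(I)\otimes W$ is acyclic, and so is
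$$P_\bullet=Q\otimes\operatorname{Bar}(I)\otimes W.$$
By Theorem 2.2, it suffices to show that $F_X(P_\bullet)$ is acyclic.

In case (a), this follows from the exactness of $F_X(Q\otimes-)$. In case (c), it follows from the exactness of $F_X$.

In case (b), every term of $P_\bullet$ is flat. Thus $Y\mapsto F_Y(P_\bullet)$ sends short exact sequences to short exact sequences of complexes. The complex $F_Y(P_\bullet)$ is acyclic when $Y$ is flat. Induction on the flat dimension shows that it is acyclic for $Y=X$.

For the converse, let $Q$ be the regular (co)module $B$ with zero multiplication, and take $A=I\times Q$. By Theorem 2.2 and (6.1), $H_*(\operatorname{Bar}(I))\otimes X$ is a direct summand of $HC_*(L)$. If excision holds and $X\ne0$, then $I$ is H-unital.

For coalgebras, replace $Q$ by $K$ and $\operatorname{Bar}(I)$ by the cobar complex $0\to D\to D^{\otimes2}\to\cdots$. The same arguments apply, since none of them uses a boundedness condition on $P_\bullet$. ∎

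### Comparison with the hypotheses of [KK]

If $C$ and $D$ are projective modules, the extension splits and $K$ is projective. If $I$ and $A$ are injective comodules, the extension splits and $Q$ is injective. In both cases the extension is admissible and satisfies condition (a) of Theorem 2.

In [KK], "co-projective" is defined as projective in the comodule category, but the term is also applied to cofree comodules, which are injective. Our results cover both readings, because every projective $B$-comodule $P$ is injective.

To see this, assume $P\neq0$. It is a summand of a sum of finite-dimensional comodules, so it has a finite-rank endomorphism fixing a nonzero vector. Fitting's lemma gives a nonzero finite-dimensional summand $P_0$. Its dual $P_0^*$ is injective, since injectivity can be tested on finite-dimensional comodules. Evaluation maps the injective comodule $P\otimes P_0^*\otimes P_0$ onto $P$, and this surjection splits.

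## 7. Proof of Theorem 3

**(a)** Let $T$ be the free non-unital $k$-algebra on $u,v$, and let $J$ be the ideal generated by $u$. Let $A$ be the quotient of $T$ by all monomials of length greater than $2p$. Let $I$ be the image of $J$, and put $Q=A/I$. The map $A\to Q$ has an algebra section.

Let $N$ be the summand of $L$ of degree $p$ in each of $u$ and $v$. Truncation does not affect this summand, so we may compute it using $J\to T\to T/J$.

Apply Lemma 3.3 with $q=p$ and $\sum m_i=p$. Only $m_1=\dots=m_p=1$ contributes. The relevant homology of $Y^{(p)}$ is thus a single copy of $k$ in degree $p$. The group $\mathbb Z/p$ acts trivially on it, because $\operatorname{char}k=p$. Lemma 3.2 gives
$$HC_n(N)\cong H_{n-p}(\mathbb Z/p;k)\cong k\qquad(n\ge p).$$

In bidegree $(p,p)$, we have $N=Z(T)/Z(J)$. The groups $HH_n(T)$ vanish for $n\ge2$ [L, §3.1]. In this bidegree $Z_n(J)=0$ for $n\ge p$, since every slot must contain a $u$. So $HH_n(J)$ vanishes in this bidegree for $n>p$. It follows that $HH_n(N)=0$ for $n\ge p+2$.

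By Connes' exact sequence, $S:HC_{n+2}(N)\to HC_n(N)$ is injective for $n\ge p$, and hence bijective. This proves the assertion about $S^m$ and shows that $HP_*(L)\ne0$.

Finally, $HP_*(A)\to HP_*(Q)$ is surjective because of the algebra section. In any six-term exact sequence containing the induced maps, the boundary maps would therefore vanish. Then $HP_*(I)$ would map isomorphically onto the relative homology, contradicting $HP_*(L)\ne0$.

**(b)** Let $A=ke\oplus kf$. Define $\chi:A\to k$ by $\chi(e)=1$ and $\chi(f)=0$. Give $A$ the product and coaction
$$aa'=\chi(a)a',\qquad \rho(e)=e\otimes1+f\otimes x,\qquad\rho(f)=f\otimes1.$$
The map $\chi$ is colinear and multiplicative. We obtain an extension of comodule algebras with $I=kf$ and $Q=k$.

Both $I$ and $Q$ have trivial coaction, so their Hopf cyclic homology is ordinary cyclic homology. Thus $HP_0(Q)=k$. Also $HP_*(I)=0$, because $b=b'=0$ and the rows of the periodic bicomplex are exact in characteristic zero.

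The space $Z_n(A)$ is the kernel on $A^{\otimes n+1}$ of the operator $\delta$ given by $\delta e=f$, $\delta f=0$ and the Leibniz rule. The map $Z_n(A)\to Z_n(Q)=k$ takes the coefficient of $e^{\otimes n+1}$. The operator $\delta$ raises the number of letters $f$ by one, and $\delta(e^{\otimes n+1})\neq0$. Hence this coefficient vanishes on $\ker\delta$.

So $HP_0(A)\to HP_0(Q)=k$ is zero. A six-term exact sequence would force it to be an isomorphism.

Both examples are finite-dimensional. Their duals are extensions of module coalgebras, with $x$ acting by $\delta^*$ in (b). The cocyclic objects of the duals are dual to the objects just computed, which proves the last assertion. ∎

## 8. Proof of Theorem 4

Form the split dg extension $E'=(I\to A'\to Q')$ of Lemma 3.1. Use the symmetry of $\mathcal C$ to define $Z$, $L(E')$ and $P=CP(L(E'))$ inside $\mathcal C$. We first show that $P$ is contractible.

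Fix $n$ and define a functor from $\mathcal C$ to $\mathbb Q$-vector spaces by
$$G(M)=\operatorname{coker}\big(\operatorname{Hom}(P_{n-1},M)\xrightarrow{\ -\circ d\ }\operatorname{Hom}(P_n,M)\big).$$
It is additive and commutes with countable products. The symmetry makes it a trace. Therefore $G(P)$ is the periodic complex of $L(E')$ formed with the trace $G$, and it is acyclic by Theorem 2.1.

The class of $\mathrm{id}_{P_n}$ is a cycle of $G(P)$, hence a boundary. Thus for every $n$ there are maps $h_n:P_n\to P_{n+1}$ and $g_n:P_{n-1}\to P_n$ with
$$\mathrm{id}_{P_n}=dh_n+g_nd.$$
These identities imply $dh_nd=d$ and $dg_nd=d$. Put $s_n=g_{n+1}dh_n$. Then
$$ds_n+s_{n-1}d=dh_n+g_nd=\mathrm{id}.$$
So $P$ is contractible. Since $E'$ is degreewise split, it follows that
$$\operatorname{cone}\big(CP(I)\to CP(A')\big)\to CP(Q')$$
is a homotopy equivalence.

By purity, the proof of Lemma 3.1 shows that $Z(A')\to Z(A)$ and $Z(Q')\to Z(Q)$ are levelwise quasi-isomorphisms in $\mathcal C$. They induce quasi-isomorphisms on $CC$, whose filtration by simplicial degree is finite in each total degree.

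There is a natural degreewise split exact sequence
$$0\to CP_*\to\prod_{m\ge0}CC_{*+2m}\xrightarrow{1-S}\prod_{m\ge0}CC_{*+2m}\to0.$$
Countable products are exact, so $CP(A')\to CP(A)$ and $CP(Q')\to CP(Q)$ are quasi-isomorphisms as well. The theorem follows. ∎

## References

[CQ] J. Cuntz and D. Quillen, *Excision in bivariant periodic cyclic cohomology*, Invent. Math. 127 (1997), 67–98.

[CV] G. Cortiñas and C. Valqui, *Excision in bivariant periodic cyclic cohomology: a categorical approach*, arXiv:math/0207178.

[DK] B. I. Dundas and H. Ø. Kittang, *Integral excision for K-theory*, arXiv:1009.3044.

[G] T. Goodwillie, *Cyclic homology, derivations, and the free loopspace*, Topology 24 (1985), 187–215.

[HKRS] P. M. Hajac, M. Khalkhali, B. Rangipour and Y. Sommerhäuser, *Hopf-cyclic homology and cohomology with coefficients*, arXiv:math/0306288.

[HKS] M. Hassanzadeh, M. Khalkhali and I. Shapiro, *Monoidal categories, 2-traces, and cyclic cohomology*, arXiv:1602.05441.

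[Ka] D. Kaledin, *Trace theories and localization*, Contemp. Math. 643 (2015).

[KK] A. Kaygun and M. Khalkhali, *Excision in Hopf cyclic homology*, arXiv:math/0511026. Statement numbers refer to the arXiv version.

[L] J.-L. Loday, *Cyclic Homology*, second edition, Springer, 1998.

[LT] M. Land and G. Tamme, *On the K-theory of pullbacks*, Ann. of Math. 190 (2019), 877–930.

[M1] R. Meyer, *Excision in entire cyclic cohomology*, J. Eur. Math. Soc. 3 (2001), 269–286.

[M2] R. Meyer, *Excision in Hochschild and cyclic homology without continuous linear sections*, arXiv:0912.3729.

[P] M. Puschnigg, *Excision in cyclic homology theories*, Invent. Math. 143 (2001), 249–323.

[V] C. Voigt, *Equivariant cyclic homology for quantum groups*, arXiv:math/0601725.

[W] M. Wodzicki, *Excision in cyclic homology and in rational algebraic K-theory*, Ann. of Math. 129 (1989), 591–639.
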